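\documentclass[twocolumn,showpacs,prl,aps]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Remarks on completeness of the generalized
fluctuation-dissipation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the generalized fluctuation-dissipation theorem of
Bochkov and Kuzovlev covers every system-independent linear or
analytic equality between work statistics of finitely many driving
protocols, classical or quantum. For generic piecewise linear
protocols, quantum systems obey no further inequalities either. For
sudden quenches, the valid quantum inequalities cannot be listed by
any algorithm.
\end{abstract}

\pacs{05.20.-y, 05.30.-d, 05.40.-a, 05.70.Ln}

\maketitle

{\bf 1}.\,\, Our subject is the statistical mechanics of driven
Hamiltonian systems which start from equilibrium, any thermostat being
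counted as a part of the system. By a work fluctuation theorem we mean
an exact equality between statistical characteristics of work which
holds whatever the structure of the system. The nonlinear
fluctuation-dissipation relations (FDR) of Bochkov and Kuzovlev
\cite{bk} are of this kind, and so are the Jarzynski equality
\cite{jar} and the Crooks relation \cite{cr}.

Work on the logical connections between such relations includes

$\ast$\,\, comparison and unification of the relations for exclusive
and inclusive work \cite{jh};

$\ast$\,\, Kuzovlev's derivation of the Jarzynski and Crooks relations
from the FDR \cite{k}, and its development in \cite{ufn};

$\ast$\,\, quantum versions based on two energy measurements
\cite{kt,cth};

$\ast$\,\, arrangement of the known theorems for work and heat into a
hierarchy \cite{cq};

$\ast$\,\, a converse for a single process: Alhambra, Masanes,
Oppenheim and Perry found necessary and sufficient conditions for given
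work statistics to come from some thermal operation \cite{amop};

$\ast$\,\, inequalities between several work distributions which
assume macroscopic realism and fail in quantum mechanics \cite{lg}.

The first four items derive particular theorems from a parent relation.
They do not exclude a further theorem which is independent of it. Nor
does \cite{amop}, where the dynamics is chosen freely for one process.
The same system can be driven at different speeds, by single or
repeated pulses, and at different temperatures, and all the resulting
distributions come from one Hamiltonian. They might therefore satisfy
equalities which no single process reveals.

Below we show that they do not. This extends the conclusion of
\cite{k} from the theorems already found to all possible work
equalities (Secs.~2--7). We then examine inequalities, for which the
answer depends on the protocols (Secs.~8 and 9). To our knowledge, the
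statements A--D below are new.

\medskip

{\bf 2}.\,\, Let the Hamiltonian $H(x)$ depend smoothly on an external
force $x$ \cite{f1}. A classical system is a smooth function
$H(x,\Gamma)$, even in the momenta, with complete flow and finite
partition functions. Its phase space may have several components. A
quantum system is a family of real symmetric matrices $H(x)$ of any
finite size, and $\hbar=1$.

An {\it experiment} $\xi=(a,x,b)$ starts from the Gibbs state of $H(a)$
at inverse temperature $\beta>0$, applies the force $x(t)$ during
$0<t<\theta$, and ends with the force equal to $b$. The work is
$W=\varepsilon'-\varepsilon$, where $\varepsilon$ is the initial value
of $H(a)$ and $\varepsilon'$ is the final value of $H(b)$. In the
quantum case these are results of projective measurements. The choice
$a=b$ gives the work of Bochkov and Kuzovlev, while $a=x(0)$,
$b=x(\theta)$ gives that of Jarzynski.

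Protocols are bounded and consist of finitely many monotone pieces.
Jumps, plateaus and $\theta=0$ are allowed, and values at isolated
instants are ignored. An initial wait at $a$ or a final wait at $b$
does not affect the work statistics, so we remove such waits. We also
omit the empty experiment, with $\theta=0$ and $a=b$.

Let $Z_\beta(a)$ be the partition function, and put
$[f]_{\xi\beta}=Z_\beta(a)\langle f(W)\rangle_{\xi\beta}$. For a quantum
system with propagator $U$ and spectral projectors $\Pi$,
\begin{equation}
[f]_{\xi\beta}=\sum_{\varepsilon,\varepsilon'}e^{-\beta\varepsilon}
f(\varepsilon'-\varepsilon)
\Tr\,\Pi^b_{\varepsilon'}U\Pi^a_\varepsilon U^\dagger .\label{av}
\end{equation}
For a classical system,
$[f]_{\xi\beta}=\int e^{-\beta\varepsilon}
f(\varepsilon'-\varepsilon)\,d\Gamma$.

The reversed experiment is $\tilde\xi=(b,x(\theta-t),a)$. Its
propagator is $U^T$. This fact, or classical reversibility together
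with Liouville's theorem, gives the FDR in the form that we need
\cite{k,ufn,kt}, which we write together with normalization:
\begin{equation}
\begin{array}{c}
[f(W)]_{\tilde\xi\beta}=[e^{-\beta W}f(-W)]_{\xi\beta}\,,\\[3pt]
[1]_{\xi\beta}=Z_\beta(a)\,.
\end{array}\label{fdr}
\end{equation}
In particular, $[e^{-\beta W}]_{\xi\beta}=Z_\beta(b)$.

Now take finitely many distinct experiments and temperatures. The
general linear equality between their statistics is
\begin{equation}
\sum_{\xi,\beta}[f_{\xi\beta}]_{\xi\beta}
+\sum_{a,\beta}C_{a\beta}Z_\beta(a)=0\,,\label{id}
\end{equation}
with real functions $f_{\xi\beta}$ and constants $C_{a\beta}$. By adding
zero terms we make the list closed under reversal. According to
Eq.~(\ref{fdr}), the left side is unchanged if each $f_{\xi\beta}$ is
replaced by
\begin{equation}
k_{\xi\beta}(W)=\tfrac12\{f_{\xi\beta}(W)
+e^{-\beta W}f_{\tilde\xi\beta}(-W)\}\,.\label{kk}
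\end{equation}
Our main statement is the following.

\smallskip

{\bf A}.\, {\it Equality (\ref{id}) holds for all quantum systems if
and only if every $k_{\xi\beta}$ has the form
\begin{equation}
k_{\xi\beta}(W)=A_{\xi\beta}+B_{\xi\beta}\,e^{-\beta W}\label{form}
\end{equation}
and the coefficient of each partition function vanishes after the
substitution
$[k_{\xi\beta}]_{\xi\beta}=A_{\xi\beta}Z_\beta(a)+B_{\xi\beta}Z_\beta(b)$.
For continuous $f_{\xi\beta}$, the same criterion decides whether
(\ref{id}) holds for all classical systems in which its terms converge
absolutely.}

\smallskip

Thus every universal equality (\ref{id}) is a linear combination of
instances of Eq.~(\ref{fdr}). No regularity of $f_{\xi\beta}$ is
assumed in the quantum case. Sufficiency is evident, and the next three
sections prove necessity.

\medskip

{\bf 3}.\,\, Introduce
\begin{equation*}
K_\xi(\varepsilon,\varepsilon')=\sum_\beta e^{-\beta\varepsilon}
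k_{\xi\beta}(\varepsilon'-\varepsilon)\,.
\end{equation*}
Equation (\ref{kk}) gives
$K_{\tilde\xi}(\varepsilon,\varepsilon')=K_\xi(\varepsilon',\varepsilon)$.
For a function of two energies write
\begin{equation*}
\Delta K=K(\varepsilon,\varepsilon')-K(\varepsilon,0)
-K(0,\varepsilon')+K(0,0)\,,
\end{equation*}
and call $\xi$ {\it essential} if $\Delta K_\xi\not\equiv0$.

We first show that {\it if $\Delta K_\xi$ is bounded, then all
$k_{\xi\beta}$ have the form (\ref{form}), and hence
$\Delta K_\xi\equiv0$.}

The alternating sum of $K_\xi$ over the corners of a rectangle equals
that of $\Delta K_\xi$, so it is bounded. A shift of the rectangle by
$(s,s)$ multiplies the contribution of each $\beta$ by $e^{-\beta s}$.
A combination of these exponentials is bounded on the whole $s$ axis
only if its coefficients vanish. Therefore, for each $\beta$, the
function
$\kappa(\varepsilon,\varepsilon')=e^{-\beta\varepsilon}
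k_{\xi\beta}(\varepsilon'-\varepsilon)$ has zero alternating sums. This
means that
$u(\varepsilon)=\kappa(\varepsilon,\varepsilon')-\kappa(0,\varepsilon')$
does not depend on $\varepsilon'$. The same shift now gives
\begin{equation*}
u(\varepsilon+s)=u(s)+e^{-\beta s}u(\varepsilon)\,.
\end{equation*}
Exchanging $\varepsilon$ and $s$, we find
$u(\varepsilon)(1-e^{-\beta s})=u(s)(1-e^{-\beta\varepsilon})$, so
$u(\varepsilon)=A(e^{-\beta\varepsilon}-1)$. Finally, the choice
$\varepsilon'=\varepsilon$ yields
$k_{\xi\beta}(\varepsilon)=e^{-\beta\varepsilon}k_{\xi\beta}(0)
-u(\varepsilon)$, which is of the form (\ref{form}).

It is therefore enough to prove that a universal equality contains no
essential experiment. It then reduces to a linear relation between the
$Z_\beta(a)$. Adding independent constants $s_a$ to the Hamiltonians
$H(a)$ multiplies these by $e^{-\beta s_a}$, so all the coefficients
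must vanish.

Next we reduce the protocols to steps. Choose finitely many points on
the force axis, including all the values $a$ and $b$. Call these
points, and the open intervals between them, {\it letters}. We may use
Hamiltonians which equal a fixed $H(c)$ on each letter $c$. Indeed,
such a Hamiltonian is the limit of smooth ones,
$\sum_c\chi_c(x)H(c)$, where the partitions of unity $\chi_c$ converge
pointwise to the indicators of the letters and are exact at the chosen
points. The initial and final Hamiltonians do not change in this limit,
and the propagators converge by Gronwall's inequality. So
Eq.~(\ref{id}) passes to the limit. The same holds for the classical
systems used below, since their flows converge, their work is bounded,
and the $f_{\xi\beta}$ are continuous.

By piecewise monotonicity, each experiment becomes a finite word
\begin{equation}
\xi=(a;\ c_1,t_1;\ \dots;\ c_L,t_L;\ b)\,,\label{word}
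\end{equation}
where $t_l>0$ is the time spent at the letter $c_l$. Neighbouring
letters in $a,c_1,\dots,c_L,b$ are different. Two distinct protocols of
equal duration differ by more than some positive number on a set of
positive measure. Hence distinct experiments give distinct words if the
letters are fine enough.

Suppose that essential experiments exist. Let $L$ be their greatest
length. Among those of length $L$, let $\xi_0$ have the greatest
duration, and write it as in Eq.~(\ref{word}). We shall build systems
adapted to $\xi_0$ and reach a contradiction.

\medskip

{\bf 4}.\,\, Consider the quantum case \cite{f2}. Take a cycle with
$2L+2$ vertices $p$, numbered modulo $2L+2$. Give the letter $a$ to the
vertex $0$, the letter $c_l$ to the two vertices $\pm l$, and the
letter $b$ to the vertex $L+1$.

Choose unit vectors $v_p\in\mathbb R^{2L+2}$ with
$v_p\cdot v_{p+1}=g_p$ and all other scalar products zero. This is
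possible for all small real $g_p$. Vectors with the same letter are
orthogonal. For arbitrary real $\varepsilon_p$ define
\begin{equation*}
H(c)=\sum_{p\text{ with letter }c}\varepsilon_p\,v_pv_p^T\,.
\end{equation*}
For any function $\varphi$ we then have
\begin{equation}
\varphi(H(c))=\varphi(0)+\!\!\sum_{p\text{ with letter }c}\!\!
\{\varphi(\varepsilon_p)-\varphi(0)\}\,v_pv_p^T .\label{fun}
\end{equation}

The spectra do not depend on the $g_p$. Hence neither do the partition
functions, nor the contributions of inessential experiments, for which
$K_\xi$ is a function of $\varepsilon$ plus a function of
$\varepsilon'$.

For an essential $\xi$ of length $L_\xi\le L$, write $K_\xi$ on the
finite spectra as a sum of products
$\varphi(\varepsilon)\psi(\varepsilon')$. By Eq.~(\ref{av}), each
product contributes
\begin{equation*}
\Tr\,\psi(H(b_\xi))\,U\,\varphi(H(a_\xi))\,U^\dagger .
\end{equation*}
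This is a trace of $2L_\xi+2$ factors of the type (\ref{fun}). A trace
of projectors $v_pv_p^T$ is the product of successive scalar products.
So the left side of Eq.~(\ref{id}) is a polynomial in the $g_p$, and
all its coefficients must vanish.

If $L=0$, there is a single parameter $g=v_0\cdot v_1$. The coefficient
of $g^2$ comes from $\xi_0$ and $\tilde\xi_0$, and equals
$2\Delta K_{\xi_0}(\varepsilon_0,\varepsilon_1)$. This is already a
contradiction.

If $L\ge1$, consider the coefficient of $\prod_pg_p$. It comes from
closed walks which use each edge once, that is, which go round the
cycle. Such a walk requires $L_\xi=L$, and every factor must supply one
vertex. Suppose that $\varphi$ supplies the vertex $p$. Then $\psi$
supplies $p+L+1$, and the $l$-th steps of $U$ and $U^\dagger$ supply
$p+l$ and $p-l$, in one order or the other. If the letters of $\xi$
match this placement, the two orientations together give
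\begin{equation}
\Delta K_\xi(\varepsilon_p,\varepsilon_{p+L+1})\,\Phi_{\xi p}\,,
\label{term}
\end{equation}
where
\begin{equation*}
\Phi_{\xi p}=2\,\mathrm{Re}\prod_{l=1}^L
(e^{-it^\xi_l\varepsilon_{p+l}}-1)(e^{it^\xi_l\varepsilon_{p-l}}-1)\,.
\end{equation*}

The terms with $p=0$ come from experiments with the same sequence of
letters as $\xi_0$, which we denote by $\xi\sim\xi_0$. The terms with
$p=L+1$ come from their reversals and give the same sum. In all other
terms (\ref{term}), the energies $\varepsilon_0$ and
$\varepsilon_{L+1}$ enter only through the bounded factor
$\Phi_{\xi p}$. Thus, for any fixed values of the remaining energies,
\begin{equation}
\sum_{\xi\sim\xi_0}\Delta K_\xi(\varepsilon_0,\varepsilon_{L+1})\,
\Phi_{\xi0}\label{bdd}
\end{equation}
is a bounded function of $\varepsilon_0$ and $\varepsilon_{L+1}$.

As functions of the remaining energies, the $\Phi_{\xi0}$ are linearly
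independent. Indeed, since all the times are positive, the exponential
$\exp\{-i\sum_lt_l^\xi(\varepsilon_l-\varepsilon_{-l})\}$ occurs in
$\Phi_{\xi0}$ and in none of the others. By combining finitely many
expressions (\ref{bdd}) we can therefore isolate $\Delta K_{\xi_0}$.
It is bounded, so it vanishes by Sec.~3. This contradiction proves the
quantum part of A.

\medskip

{\bf 5}.\,\, In the classical case one degree of freedom suffices.
Place discs $D_0,\dots,D_{L+1}$ of radius $r$ in the phase plane, with
centres on the coordinate axis at spacing $(2-\eta)r$. For small
$\eta>0$ only neighbouring discs overlap, in small lenses. Give the
discs the letters $a,c_1,\dots,c_L,b$, and set
\begin{equation*}
H(c)=V+\sum_{D_l\text{ with letter }c}h_l\,.
\end{equation*}
Here $V$ is a smooth, radial, confining function which vanishes on a
fixed large disc containing all the $D_l$. The function $h_l$ is
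supported in $D_l$ and depends only on the distance $d$ from its
centre. It is obtained by a smooth cutoff, within a rim of width $r^2$,
from
\begin{equation*}
h_0=\varepsilon,\quad h_{L+1}=\varepsilon',\quad
h_l=\frac{\pi d^2}{2t_l}\ \ (1\le l\le L).
\end{equation*}
These Hamiltonians are even in the momentum, and the union of the discs
is invariant under their flows.

Measure lengths in units of $r$ and let $r\to0$. By Liouville's theorem,
the trajectories which lie in a rim at the start, at the end or at a
switching instant have vanishing area. The other trajectories in the
discs move as follows. While the force is at a letter $c$, each middle
disc $D_l$ with this letter rotates rigidly with angular velocity
$\pi/t_l$, and all other points are at rest. The energies $h_l$ of the
middle discs tend to zero.

Apply the operation $\Delta$ to Eq.~(\ref{id}) as a function of the
parameters $\varepsilon,\varepsilon'$, and divide by $r^2$. The
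partition functions and the exterior of the discs drop out. In the
limit, a trajectory contributes only if one of its two measured
energies is $\varepsilon$ and the other is $\varepsilon'$. It must then
pass from $D_0$ to $D_{L+1}$ in an experiment from $a$ to $b$, or in
the opposite direction in an experiment from $b$ to $a$. By
reversibility these two classes contribute equally. Hence
\begin{equation}
\sum_{\xi:\ a\to b}\alpha_\xi\,\Delta K_\xi(\varepsilon,\varepsilon')=0\,,
\label{cl}
\end{equation}
where $\alpha_\xi$ is the limiting area which $\xi$ carries from $D_0$
into $D_{L+1}$.

Let $\xi$ be essential and $\alpha_\xi>0$. For a moving point, the
largest index of a disc containing it is initially at most $1$, and
each step raises it by at most $1$. It must reach $L+1$ in at most $L$
steps. So there are exactly $L$ steps, and the $l$-th one rotates $D_l$,
taking the point from $D_{l-1}\cap D_l$ to $D_l\cap D_{l+1}$. In
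particular, $\xi\sim\xi_0$.

The list of experiments is finite. So, for small enough $\eta$, this
transfer is possible only if every angle $\pi t^\xi_l/t_l$ is an odd
multiple of $\pi$. Then $t_l^\xi\ge t_l$ for all $l$, and the maximal
duration of $\xi_0$ forces $\xi=\xi_0$. On the other hand,
$\alpha_{\xi_0}$ is the positive area of one lens. Equation (\ref{cl})
gives $\Delta K_{\xi_0}\equiv0$, a contradiction. This completes the
proof of A.

\medskip

{\bf 6}.\,\, Nonlinear equalities add nothing. Call a collection of
work distributions and positive numbers $Z_\beta(a)$ {\it admissible}
if it obeys Eq.~(\ref{fdr}) and the averages under consideration are
finite. Let $\Psi$ be a function of finitely many averages
$\langle f(W)\rangle_{\xi\beta}$, with $f$ as in A, and of ratios
$Z_\beta(b)/Z_\beta(a)$. Suppose that $\Psi$ is real analytic on an
open set containing all admissible values. {\it If $\Psi=0$ for all
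quantum systems, or for all classical systems, then $\Psi=0$ for all
admissible collections.}

To see this, form the vector of the corresponding quantities $[f]$ and
$Z$. Admissible vectors form a convex cone. By A, the vectors of actual
systems span the same linear space as this cone, so we can choose a
basis among them. Direct sums of systems, or disjoint unions of phase
spaces, realize all combinations of the basis vectors with positive
integer coefficients. Since $\Psi$ is unchanged by rescaling the
vector, it vanishes for all positive rational coefficients, and by
continuity on an open subset of the span. Analytic continuation along
segments extends this to the whole cone.

For example, if the $f_{\xi\beta}$ are polynomials, Eq.~(\ref{form})
forces them to be constants. So no finite set of work moments, of any
distinct experiments, obeys a nontrivial universal analytic equation.

The condition $\beta>0$ is necessary for the quantum statement. At
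$\beta=0$, take $\xi=(0;1,t;0)$ and $\xi'=(1;0,s;1)$, and put
$U_0=e^{-isH(0)}$, $U_1=e^{-itH(1)}$. With $\tr$ the normalized trace,
\begin{equation*}
\langle e^{isW}\rangle_\xi=\tr\,U_0^\dagger U_1U_0U_1^\dagger
=\langle e^{-itW}\rangle_{\xi'}\,.
\end{equation*}
Both sides are the same out-of-time-order correlator (cf.\ \cite{cg}).
This equality is universal, although Eq.~(\ref{fdr}) at $\beta=0$ says
only that each of the two distributions is normalized and symmetric.

\medskip

{\bf 7}.\,\, The case emphasized in \cite{bk,k} is $H=H_0-xQ$, with
$W$ the change of $H_0$. This narrower class of systems could have
additional equalities. For a single force we prove the following.

\smallskip

{\bf B}.\, {\it Let all the values $a$ and $b$ be zero, and let
$|f_{\xi\beta}(W)|\le\mathrm{const}\,(1+e^{-\beta W})$. Then A remains
true when only Hamiltonians $H_0-xQ$ are admitted. In the classical
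case we also require the protocols to be continuous, piecewise $C^2$,
and zero at both ends.}

\smallskip

It suffices to imitate the nonlinear Hamiltonians used above, now
denoted by $h(x)$, by linear ones.

In the quantum case we eliminate distant levels, as in \cite{sw}. Let
$|x(t)|\le X$. The closed span in $C[-X,X]$ of the functions
$x^2/(1-\kappa x)$, $|\kappa|<1/X$, contains $x^2,x^3,\dots$, and hence
all continuous functions vanishing at zero. So $h(x)$ is a uniform
limit of expressions $h(0)-x^2\sum_jM_j/(1-\kappa_jx)$ with real
symmetric $M_j$. Adding multiples of unity to the $M_j$ changes only
the phase of $U$, so we may take $M_j\ge0$. It is thus enough to treat
\begin{equation*}
h(x)=h(0)-x^2BD^{-1}B^T ,
\end{equation*}
where $B=(M_1^{1/2},M_2^{1/2},\dots)$ and $D=D(x)$ is diagonal, with
positive entries $1-\kappa_jx$. The Hamiltonian
\begin{equation*}
H(x)=\begin{pmatrix}h(0)&\sqrt\Lambda\,xB\\
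\sqrt\Lambda\,xB^T&\Lambda D(x)\end{pmatrix}
\end{equation*}
has the form $H_0-xQ$, with $H_0=h(0)\oplus\Lambda$. Write a normalized
solution as $(\psi,\Lambda^{-1/2}y)$ with $y(0)=0$, and put
$G=xD^{-1}B^T$ and $z=y+G\psi$. Then
\begin{equation*}
i\dot\psi=h(0)\psi+xBy\,,\qquad i\dot y=\Lambda Dz\,.
\end{equation*}

The matrix $G$ has bounded variation in time. Apart from a unitary
rotation, $z$ changes only by $d(G\psi)$. Hence
$|y(t)|\le C+C\int_0^t|y|\,ds$, with $C$ independent of $\Lambda$, and
$y$ is uniformly bounded by Gronwall's inequality. Further,
\begin{equation*}
i\dot\psi=h(x)\psi+i\Lambda^{-1}G^T\dot y\,.
\end{equation*}
Integration by parts shows that the time integral of the last term is
$O(1/\Lambda)$. So the upper diagonal block of the propagator tends to
the propagator of $h$, and by unitarity the off-diagonal blocks tend to
zero. The functions $K_\xi$ are bounded for energies bounded below, and
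$K_\xi(\Lambda,\Lambda)\to0$. Equality (\ref{id}) therefore passes to
$h$ as $\Lambda\to\infty$.

In the classical case we use a stiff spring \cite{ps}. Let
$h(x,\Gamma)$ be one of the smoothed Hamiltonians of Secs.~3 and 5. Add
an oscillator with coordinate $y$, momentum $P$ and mass $1/\Lambda$:
\begin{equation*}
H_0=h(y,\Gamma)+\tfrac\Lambda2(P^2+y^2)\,,\qquad Q=\Lambda y\,.
\end{equation*}
The quantity
$e=h(y,\Gamma)+\dot y^2/2\Lambda+\Lambda(y-x)^2/2$ equals $H_0$ at both
ends of the protocol, and
\begin{equation}
\dot e=\Lambda(x-y)\dot x=(\ddot y/\Lambda+\partial_yh)\,\dot x\,.
\label{sp}
\end{equation}
Let $S$ be the maximum over time of the last two terms of $e$, and
$S_0$ their initial value. After integration by parts, the term with
$\ddot y$ contributes $O(\sqrt{S/\Lambda})$. Since $V$ is conserved,
and $h-V$ and $\partial_yh$ are bounded, we get
$S\le S_0+C+C\sqrt{S/\Lambda}$.

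Thus $S$ stays bounded as $\Lambda\to\infty$ at fixed initial
$\sqrt\Lambda\,y$, $\sqrt\Lambda\,P$ and $\Gamma$. Consequently
$y\to x$ uniformly, the trajectory $\Gamma(t)$ converges, and
Eq.~(\ref{sp}) gives $W\to\int\partial_xh\,dx$. This is the work in the
system $h$. By dominated convergence, for bounded continuous $f$,
\begin{equation*}
(\Lambda/2\pi)\,[f]_{\xi\beta}\ \to\ \beta^{-1}[f]^{(h)}_{\xi\beta}\,.
\end{equation*}
Any $f$ allowed in B equals $f_1+e^{-\beta W}f_1$ with $f_1$ bounded,
and Eq.~(\ref{fdr}) turns the second term into a bounded one. The
factors $\beta^{-1}$ do not affect the conclusion (\ref{form}), which
concerns each $\beta$ separately. Shifting $H_0$ by a constant then
gives the condition on the partition functions. This proves B.

\medskip

{\bf 8}.\,\, We return to general $H(x)$, fix one temperature, and ask
about inequalities. For generic piecewise linear protocols there is
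again nothing beyond Eq.~(\ref{fdr}).

\smallskip

{\bf C}.\, {\it Let finitely many experiments $\xi_j=(a_j,x_j,b_j)$ have
piecewise linear protocols. Suppose that each protocol has a piece whose
speed $|\dot x|\ne0$ occurs on no other piece in the list. Let positive
numbers $Z(a)$ and probability distributions $P_j$ satisfy
\begin{equation}
\int e^{-\beta W}dP_j=Z(b_j)/Z(a_j)\,.\label{je}
\end{equation}
Then there is a sequence of quantum systems whose work distributions
converge weakly to the $P_j$, and whose ratios of partition functions
converge to those of the $Z(a)$.}

\smallskip

For example, ramps from $0$ to $1$ at different speeds can have entirely
unrelated work distributions, subject only to the Jarzynski equality.

We first show that, for given $d\times d$ Hamiltonians at the values
$a_j,b_j$, the propagators $U_j$ can be prescribed independently, up to
phases. We use the commutator argument of ensemble control \cite{lk}.
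Choose disjoint closed intervals $J_j$ in the ranges of the
distinguished pieces. They should avoid all the values $a_i,b_i$ and
the end values of all pieces. Every visit to $J_j$ is then a complete
crossing at constant speed. Start from a smooth $H(x)$ with the given
values which vanishes on all the $J_j$.

Let $\tau_1,\dots,\tau_r$ be the distinct inverse speeds in $J_j$. Add
to $H(x)$ a smooth bump of unit integral in $J_j$, multiplied by a real
symmetric traceless matrix $M$. Crossing it gives the tuple of
propagators $(e^{-i\tau_\nu M})_{\nu=1}^r$. Successive bumps give any
finite product of such tuples, and downward crossings give the
transposed products.

Double commutators of the matrices $iM$ span the same space as the
$iM$ themselves, and this space generates $su(d)$. So the Lie algebra
generated by the tuples contains $(i\tau_\nu^{2n+1}M)_\nu$ for all $M$
and $n\ge0$. The Vandermonde determinant of the $\tau_\nu^2$ is
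nonzero, so this algebra is $su(d)^r$. The finite products therefore
fill $SU(d)^r$ \cite{js}. We can thus insert any element of $SU(d)$ at
the distinguished crossing and unity at all others. This sets $U_j$ at
will without changing the other propagators.

It remains to choose spectra and propagators. We adapt the counting of
\cite{amop}. Replacing $e^{-\beta W}$ by its conditional mean on fine
finite partitions preserves Eq.~(\ref{je}), so we may assume that the
$P_j$ have finite supports. These generate a group isomorphic to some
$\mathbb Z^m$. Let $\mathcal B$ be a large box in this group. Give each
$H(a)$ the levels $\varepsilon\in\mathcal B$ with multiplicities
$\lceil NZ(a)e^{\beta\varepsilon}\rceil$. Whenever $\varepsilon$ and
$\varepsilon+W$ lie in $\mathcal B$, let $U_j$ send
\begin{equation*}
\lfloor NZ(a_j)\,e^{\beta\varepsilon}P_j(W)\rfloor
\end{equation*}
eigenvectors of level $\varepsilon$ of $H(a_j)$ to eigenvectors of level
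$\varepsilon+W$ of $H(b_j)$. There are enough initial vectors by
normalization, and enough final vectors by Eq.~(\ref{je}).

Equalize the dimensions by adding very high levels, and complete each
assignment to a bijection of eigenbases. As $N\to\infty$, the partition
functions are asymptotic to $N|\mathcal B|Z(a)$. The assigned vectors
with work $W$ then have probability $P_j(W)$ times the fraction of
$\varepsilon\in\mathcal B$ with $\varepsilon+W\in\mathcal B$. This
fraction tends to $1$ as the box grows, which proves C.

\medskip

{\bf 9}.\,\, For special protocols there are further inequalities. Put
$\beta=1$, and consider sudden quenches $a\to b$ between integer values
of the force. With $R_a=e^{-H(a)/2}$, Eq.~(\ref{av}) gives
\begin{equation}
[(1-e^{-W/2})^2]_{ab}=\|R_a-R_b\|_2^2\,,\label{hel}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The triangle
inequality for this norm connects three different quenches, so it does
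not follow from Eq.~(\ref{fdr}). One might hope to add a manageable
list of such inequalities to the FDR. This is impossible.

\smallskip

{\bf D}.\, {\it Consider the inequalities
$\sum_{a,b}\langle f_{ab}(W)\rangle_{ab}\ge0$, where the sum is finite
and each $f_{ab}$ is a rational combination of $1$, $e^{-W/2}$,
$e^{-W}$, $\cos nW$ and $\sin nW$ with integer $n$. The set of those
which hold for all quantum systems is not recursively enumerable.}

\smallskip

We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{mip} in its
synchronous form \cite{f3}. From any Turing machine one can compute a
two-player game with finitely many questions $q$ and answers $m$. Its
winning probability is
$\sum c_{qm,q'm'}\,p(m,m'|q,q')$ with rational $c_{qm,q'm'}\ge0$. If
the machine halts, the game is won with certainty by
$p=\tr P_{qm}P_{q'm'}$, for some finite-dimensional projectors with
$\sum_mP_{qm}=1$. If it does not halt, no finite-dimensional entangled
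strategy wins with probability above $1/2$.

Work depends only on differences of energies, so we encode the
projectors through linear relations between unitaries, an idea which
goes back to Kirchberg \cite{kir}. Take one force value $0$, and two
values $qm$ and $qm^*$ for each pair $(q,m)$. Let $\rho_a$ be the Gibbs
states. For an integer $n\ge1$, put $V_a=e^{in^2H(a)}$ and
\begin{gather*}
G_{ab}=\langle e^{in^2W}\rangle_{ab}=\Tr\rho_aV_a^\dagger V_b\,,
\qquad G_{aa}=1\,,\\
\delta^2=\sum_{a\ne0}\langle(1-e^{-W/2})^2\rangle_{0a}\,.
\end{gather*}
For formal combinations $y=\sum y_ae_a$ and $z=\sum z_ae_a$, define
$(y,z)=\mathrm{Re}\sum\bar y_az_bG_{ab}$. Introduce
\begin{gather*}
X_{qm}=\tfrac12(e_0-e_{qm})\,,\qquad
Y_q=\sum_mX_{qm}-e_0\,,\\
Y_{qm}=5e_{qm^*}-3e_0-4ie_{qm}\,.
\end{gather*}
Let $S=\sum c_{qm,q'm'}(X_{qm},X_{q'm'})$, and let $N$ be the sum of
$(Y,Y)$ over all $Y_q$ and $Y_{qm}$. Then
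\begin{equation}
S-nN-n^3\delta^2\le3/4\label{in}
\end{equation}
is an inequality of the class in D.

Suppose that the machine halts. By doubling the dimension we can make
the $P_{qm}$ real. Take $H(0)=0$ and
\begin{equation*}
H(qm)=\frac{\pi P_{qm}}{n^2}\,,\quad
H(qm^*)=\frac{\gamma\,(1-2P_{qm})}{n^2}\,,
\end{equation*}
with $\gamma=\arctan(4/3)$. The substitution $e_a\mapsto V_a$ sends
$X_{qm}$ to $P_{qm}$ and every $Y$ to zero. All the Hamiltonians have
norm at most $\pi/n^2$. Hence $S=1+O(n^{-2})$, $N=O(n^{-2})$ and
$\delta=O(n^{-2})$, with constants computable from the game alone. So
Eq.~(\ref{in}) is violated for every $n\ge n_0$, where $n_0$ is
computable.

Suppose now that the machine does not halt. We claim that
Eq.~(\ref{in}) holds in all systems once $n$ is large enough. Otherwise,
take violating systems along a sequence $n\to\infty$. Shift all their
energies so that $Z(0)=1$, and write $R=R_0$, $w_a=V_0^\dagger V_a$.
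Equation (\ref{hel}) gives $\|R_a-R\|_2\le\delta$. Since $V_a$ commutes
with $R_a$, it follows that
\begin{equation*}
\|[w_a,R]\|_2\le2\delta\,,\qquad \|\rho_a-\rho_0\|_1\le4\delta\,.
\end{equation*}
Let a hat denote the substitution $e_a\mapsto w_a$. Then
\begin{equation*}
(y,z)=\mathrm{Re}\Tr\rho_0\,\hat y^\dagger\hat z+O(\delta)\,.
\end{equation*}
In particular, $N=N_0+O(\delta)$, where $N_0=\sum\|\hat YR\|_2^2$. As
$S$ is bounded, violation of Eq.~(\ref{in}) implies
$nN_0+n^3\delta^2\le C+Cn\delta$. Therefore $\delta=O(n^{-3/2})$,
$N_0\to0$, and $S\ge3/4-o(1)$.

The norm-bounded sequences of matrices $M$ with $\|[M,R]\|_2\to0$ form
a $C^*$-algebra. Those with $\|MR\|_2\to0$ form a closed two-sided
ideal in it. In the quotient, every $\hat Y$ vanishes. The unitarity of
$w_{qm^*}=(3+4iw_{qm})/5$ then forces $w_{qm}=w_{qm}^\dagger$. So in
the quotient the $\hat X_{qm}$ are projectors with
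$\sum_m\hat X_{qm}=1$.

We now turn them into actual measurements. Put
\begin{gather*}
T_q=\Big\{\max\Big(1,\sum_m\hat X_{qm}^\dagger\hat X_{qm}\Big)
\Big\}^{-1/2},\\
E_{qm}=T_q\hat X_{qm}^\dagger\hat X_{qm}T_q\,,
\end{gather*}
and add the positive remainder $1-\sum_mE_{qm}$ to one of the $E_{qm}$.
These positive operators sum to unity, and they equal $\hat X_{qm}$ in
the quotient. Let the players share the unit vector
$\sum R_{ij}|i\rangle|j\rangle$ and measure $E_{qm}$ and $E_{q'm'}^T$.
Their probabilities are
\begin{equation*}
\Tr RE_{qm}RE_{q'm'}=(X_{qm},X_{q'm'})+o(1)\,.
\end{equation*}
They win with probability at least $3/4-o(1)$, which is impossible.

Thus the machine fails to halt exactly when Eq.~(\ref{in}) is
universally valid for some $n\ge n_0$. An enumeration of the valid
inequalities would enumerate the non-halting machines. This proves D.

\medskip

{\bf 10}.\,\, In conclusion, Eq.~(\ref{fdr}) exhausts the universal
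equalities for work, both in classical and in quantum mechanics. Within
the setting of Sec.~2, any further equality must use some special
property of the system. By contrast, no computable system of axioms and
rules can yield exactly the valid quantum inequalities.

Our results concern work, with forces that are even under time reversal
and canonical initial states. The FDR also constrain whole observed
trajectories \cite{bk,k}. We have not classified the equalities for
such records. In the quantum case that question also depends on how the
intermediate measurements are made.

\begin{thebibliography}{99}
\bibitem{f1} Statement A and its proof also apply to several forces,
each piecewise monotone. The letters of Sec.~3 are then products of
points and intervals.
\end{thebibliography}

\end{document}
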